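\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\bd}{{\bar d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Bx}{\operatorname{Box}}

\title{\textsc{Does geometry determine critical exponents?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical exponents of percolation are expected to be dictated by the large-scale geometry of the underlying graph. Halberstam and Hutchcroft found numerically that four standard fractal dimensions do not suffice to determine the Fisher exponent $\tau$, and asked whether they might still constrain the exponent $\sigma$ governing the scaling window.

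We prove that neither exponent is determined even by the \emph{entire} geometry. Starting from $\Z^d$ with $d\geq3$, or from the product of a lattice fractal with $\Z^2$, we replace each edge by a bounded number of parallel edges according to a recursive rule. The graph metric is unchanged, but $\tau$ and $\sigma$ can be prescribed independently throughout an open set, and the rule is self-similar for a dense set of values. All the power laws hold up to constants. It follows that no collection of dimensions, or of any other invariants of a fractal, determines the exponents of its bounded-degree self-similar approximants.
\end{abstract}

\section{Introduction}

Near its critical point, Bernoulli percolation obeys power laws whose exponents are believed to be insensitive to local changes of the graph. On periodic Euclidean lattices they should depend on the dimension alone. Beyond this setting there are many inequivalent notions of dimension, and it is natural to look for a list of geometric invariants that is long enough to identify the universality class.

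Halberstam and Hutchcroft \cite{HH} studied this problem by simulation. For transitive graphs of polynomial growth their data suggest that the growth dimension is enough. For self-similar fractals they tested the proposal of Balankin et al.\ \cite{Bal} that the Hausdorff, spectral and topological Hausdorff dimensions are enough. They found two fractals that agree in these dimensions, and in topological dimension, but appear to have different values of $\tau$. A second pair, called $H_3$ and $H_4$, appeared to share the value of $\sigma$, and their fourth open question asks how far $\sigma$ is constrained by dimensions.

In this paper we prove that, for self-similar graphs of bounded degree, no list of invariants of the underlying space is enough, either for $\tau$ or for $\sigma$.

\subsection{Lattices and fractals with prescribed exponents}

Let $L\geq3$ be odd and let $m\geq1$. Let $\cD$ be a connected subset of the cube $\{-\frac{L-1}2,\ldots,\frac{L-1}2\}^m$ containing every point of the cube that lies on a coordinate axis. Define
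\[
F_k=\Bigl\{\sum_{i<k}L^ix_i:x_i\in\cD\Bigr\},\qquad X_k=F_k\times\{0,\ldots,L^k\}^2,
\]
regarded as induced subgraphs of $\Z^m$ and $\Z^{m+2}$. We call the Benjamini--Schramm limit $(\X,o)$ of the graphs $X_k$ a \emph{lattice product}. Its dimension is $d=2+\log|\cD|/\log L\geq3$. The full cube gives $\X=\Z^d$. The axes of the cube with $L=3$ give the product of a Vicsek tree with $\Z^2$. Products of admissible digit sets are admissible.

Write $K_o$ for the cluster of the root and $\rad(K_o)$ for its radius in the metric of $\X$. As in \cite{HH}, the probability $\P_p$ includes an average over the root. The exponent $\tau$ is defined by the critical tail $s^{2-\tau}$ of $|K_o|$, and $\sigma$ by the size $|p-p_c|^{-1/\sigma}$ beyond which the near-critical tail departs from the critical one. The symbol $\asymp$ denotes equality up to positive multiplicative constants.

\begin{theorem}\label{thm:main}
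Let $\X$ be a lattice product of dimension $d$ and let $I\subset(2,\min\{3,1+d/2\})$ be a nondegenerate compact interval. There exist $\sigma_0>0$ and an integer $\ell$ with the following property. For every $\tau\in I$ and $\sigma\in(0,\sigma_0)$, there is an explicit recursive rule replacing each edge of $\X$ by $1$, $\ell$ or $\ell^2$ parallel edges such that the resulting graph $G$ has $p_c\in(0,1)$ and satisfies the following estimates. Here $r,s\geq1$, the parameter $p$ ranges over a neighbourhood of $p_c$, and $s_*=|p-p_c|^{-1/\sigma}$.
\begin{enumerate}[label=(\alph*)]
\item At criticality,
\[
\P_{p_c}(|K_o|\geq s)\asymp s^{2-\tau}\quad\text{and}\quad\P_{p_c}(\rad(K_o)\geq r)\asymp r^{-d(\tau-2)/(\tau-1)}.
\]
\item For $p>p_c$,
\[
\P_p(|K_o|\geq s)\asymp\min\{s,s_*\}^{2-\tau}\quad\text{and}\quad\P_p(|K_o|=\infty)\asymp(p-p_c)^{(\tau-2)/\sigma}.
\]
\item There are $c,C>0$ such that for $p<p_c$,
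\[
\P_p(|K_o|\geq s)\asymp s^{2-\tau}\ \text{ if }s\leq cs_*,\qquad \P_p(|K_o|\geq s)\leq Cs^{2-\tau}(s/s_*)^{-c}\ \text{ for all }s.
\]
If $d>4$ then moreover $\E_p|K_o|\asymp(p_c-p)^{-(3-\tau)/\sigma}$.
\end{enumerate}
The rule is self-similar for a dense set of pairs $(\tau,\sigma)\in I\times(0,\sigma_0)$.
\end{theorem}

Here \emph{self-similar} means that the rule assembling each scale from smaller scales repeats periodically, up to dilation. Readers who prefer simple graphs may subdivide every edge of $G$ once. This doubles distances, replaces $p_c$ by $\sqrt{p_c}$ and changes cluster sizes by bounded factors, so the exponents are unaffected.

The graphs $G$ and $\X$ have the same vertices and exactly the same metric. They therefore have the same scaling limit, and share every dimension defined in terms of it. By the min-max principle, the Laplacian eigenvalues of their finite approximants agree to within a factor $\ell^2$, so the spectral dimension (the exponent of the density of states) is also the same.

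\begin{corollary}\label{cor}
Every lattice product is isometric to infinitely many bounded-degree self-similar graphs with pairwise distinct values of $\tau$ and pairwise distinct values of $\sigma$.
\end{corollary}

For example, let $V$ be the Vicsek tree in $\Z^{13}$, which has Hausdorff dimension $\log27/\log3=3$ and spectral dimension $3/2$. By the product formulas collected in \cite[\S4.1]{HH}, the lattice product $V\times V\times\Z^2$ has the same four dimensions as $H_3$ and $H_4$; see Table~\ref{table}. These dimensions therefore do not determine $\sigma$. Note also that the geometry imposes no upper-critical dimension: $\Z^d$ has $\tau=5/2$ for $d\geq11$ \cite{FvdH}, while our versions of $\Z^d$ realise every $\tau\in(2,3)$.

\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|c||c|c|}
\hline
&Hausdorff&Spectral&Topological&Top.\ Hausdorff&$\tau$&$\sigma$\\\hline\hline
$\Z^3$&3&3&3&3&any in $(2,5/2)$&any small\\\hline
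$\Z^d$, $d\geq4$&$d$&$d$&$d$&$d$&any in $(2,3)$&any small\\\hline
$V\times V\times\Z^2$&8&5&4&8&any in $(2,3)$&any small\\\hline
\end{tabular}
\caption{Exponents realised by Theorem~\ref{thm:main} without changing the metric.}
\label{table}
\end{table}

Two limitations should be kept in mind. First, our graphs are built for the purpose and are not transitive. The theorem does not settle the conjecture of \cite{HH} for transitive graphs, nor does it compute exponents for the particular graphs simulated there. Second, our graphs contain supercritical two-dimensional sheets of all sizes, so the tail of $|K_o|$ just below $p_c$ decays as a higher power of $s$ rather than exponentially. Hierarchical lattices also have polynomial subcritical tails, because of their vertices of large degree.

\subsection{Hierarchical lattices and aperiodic media}

The closest rigorous result is due to Neroli \cite{Ner}. Following observations of Hauser and Saxena \cite{HS}, that paper proves that no finite family of substitution-multiplicative dimensions determines the universality class of a hierarchical lattice. Exponents on these lattices are also computed by Alves, Baldasso, Moreira and Teixeira \cite{ABMT}, extending work of Hambly and Kumagai \cite{HK}. Hierarchical lattices have unbounded degrees and admit an exact renormalisation. Theorem~\ref{thm:main} goes further in three respects: the degrees are bounded, the space is fixed in advance and may be Euclidean, and all geometric invariants are ruled out at once.

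That aperiodic modulation can alter exponents is predicted by the heuristic Harris--Luck criterion \cite{Luck}, and has been seen numerically for planar percolation by Sommers, Gullans and Huse \cite{SGH}. Bounded-degree unimodular graphs with other unusual percolation properties appear in \cite{AH,BPT}.

Our construction joins each cell of $\X$ to its parent by a wire of highly multiple edges. Some wires are interrupted by \emph{gates}, which imitate the diamond hierarchical lattice. The frequency of gated wires sets $\tau$, and the speed of the diamond recursion sets $\sigma$. The idea of replacing the edges of a canopy tree by level-dependent gadgets is taken from \cite{AH,BPT}, and the unperturbed diamond recursion is classical. The main difficulty is new: the remaining edges of $\X$ cannot be deleted, and they create short circuits between the wires on every scale. We show that their effect is summable over scales throughout the critical window.

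\medskip
\textbf{Organisation:} We construct the graphs in \S\ref{sec:model}. In \S\ref{sec:leaks} we control the short circuits and derive an approximate renormalisation map. In \S\ref{sec:results} we locate $p_c$ and prove Theorem~\ref{thm:main}. Some remaining problems are discussed in \S\ref{sec:open}. The only outside tools in the proof are the Harris and BK inequalities and planar duality, for which see \cite{Gri}.

\section{Models and construction}\label{sec:model}

\subsection{Cells}

Replacing $L$ by a power $M=L^i$ and $\cD$ by $F_i$ does not change $\X$. We do this for a large $M\geq1000$, to be fixed below, and use base $M$ from now on. Put
\[
\bd=m+2,\qquad N=M^d,\qquad h=\lfloor M/3\rfloor,\qquad g=\lfloor M/4\rfloor .
\]
Distances and diameters refer to the sup norm of $\Z^\bd$. Since $\cD$ is connected and contains the axes, $X_k$ has graph diameter $O(M^k)$. The diameter of a connected subset of $\X$ is therefore comparable to its diameter in the graph metric of $\X$.

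Let $(x_i,y_i,z_i)_{i\geq0}$ be independent uniform elements of $\cD\times\{0,\ldots,M-1\}^2$. Then $\X$ is the increasing union of the sets $Q_k=X_k-\sum_{i<k}M^i(x_i,y_i,z_i)$, and $o=0$. The translates of $X_k$ that make up $\X$ are the \emph{cells of level $k$}. Each cell of level $k+1$ is the union of $N$ cells of level $k$, its \emph{children}.

We describe a level-$k$ cell $Q$ in the coordinates $(x,y,z)\in F_k\times[0,M^k]^2$. Its \emph{boundary} $\partial Q$ consists of the vertices at which $y$ or $z$ lies in $\{0,M^k\}$ or $\|x\|_\infty=(M^k-1)/2$. Its \emph{interior} is $Q^\circ=Q\setminus\partial Q$. Let $Q^\flat$ be the set of $N^k$ vertices with $y,z<M^k$. Given the digits of index at least $k$, the root is uniformly distributed in $Q_k^\flat$. Our estimates for individual cells will be uniform in the digits.

A child of $Q$ is \emph{inner} if it is disjoint from $\partial Q$, and \emph{outer} otherwise. The number $N_{\rm in}$ of inner children satisfies $N_{\rm in}/N\to1$ as $M\to\infty$. Indeed, an extreme $x$-digit in base $M$ has no zero vector among its digits in base $L$.

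\subsection{Hubs, links and gates}

The construction depends on two numbers $a,b\in(0,1)$ through the $\{0,1\}$-valued sequences
\[
a_k=\lfloor(k+1)a\rfloor-\lfloor ka\rfloor,\qquad b_k=\lfloor(k+1)b\rfloor-\lfloor kb\rfloor .
\]
Their sums over any $n$ consecutive indices differ from $an$ and $bn$ by less than one.

\medskip
\textbf{Hubs.} Let $Q$ have level $k\geq3$. Let $A_k\subset F_k$ be the union of the segments $[M^{k-1}x,M^{k-1}x']$ over adjacent $x,x'\in\cD$ and the short segments $[M^{k-1}x,M^{k-1}x+M^{k-3}e_1]$ over $x\in\cD$. Let $B_k$ be the following comb in the $(y,z)$-plane:
\[
B_k=\bigl([M^{k-1},M^k-M^{k-1}]\times\{M^{k-1}\}\bigr)\cup\bigcup_{i=1}^{M-1}\bigl(\{iM^{k-1}\}\times[hM^{k-2},M^k-hM^{k-2}]\bigr).
\]
The \emph{hub} of $Q$ is the product graph $H(Q)=A_k\times B_k$. It is a union of two-dimensional squares of side $M^{k-3}$, connected through common sides. The \emph{core} of $Q$ is the union of $H(Q)$ and the inner children of $Q$.

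\medskip
\textbf{Links.} The \emph{link} of $Q$ is the flat rectangle
\[
\Lambda(Q)=[0,M^{k-2}e_1]\times[0,M^{k-1}]\times\{hM^{k-1}\},
\]
unless $Q$ touches the face $y=0$ of its parent, in which case it is
\[
\Lambda(Q)=[0,M^{k-2}e_1]\times[M^k-M^{k-1},M^k]\times\{(M-h)M^{k-1}\}.
\]
One short side of $\Lambda(Q)$ lies in $H(Q)$ and the other lies in the hub of the parent. We call $\Lambda(Q)$ \emph{adjacent} to these two hubs.

The link is a row of $M$ square \emph{tiles} of side $M^{k-2}$. It is \emph{gated} if $Q$ is an outer child or if $a_k=1$. In a gated link, the tiles numbered $2,4,\ldots,2g$ are \emph{gates} of level $k-2$. All other tiles of links are \emph{solid}.

\medskip
\textbf{Gates.} A gate of level $k+1$ is divided into $M\times M$ tiles of side $M^k$, with the columns numbered in the $y$ direction. The first $h$ and the last $h$ columns are solid, and form the two \emph{pads}. The tiles between the pads are as follows.
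\begin{itemize}
\item If $b_k=1$, then rows $h$ and $2h$ are \emph{occupied}. In each of them, the tiles in columns $h+2$ and $h+4$ are gates of level $k$ and the others are solid.
\item If $b_k=0$, then only row $h$ is occupied. Its tile in column $h+2$ is a gate of level $k$ and the others are solid.
\end{itemize}
The remaining tiles are \emph{empty}. A gate of level $0$ is a unit square, and we distinguish its $y$-edge of smaller $x$-coordinate.

\medskip
\textbf{Multiplicities.} An edge is \emph{strong} if it lies in a hub or in a solid tile of any size, \emph{medium} if it is the distinguished edge of a level-$0$ gate, and \emph{weak} otherwise. These edges receive multiplicities $\ell^2$, $\ell$ and $1$ respectively. This defines $G$. Up to dilation, the rule at level $k$ depends on $k$ only through the two sequences, so it is self-similar when $a$ and $b$ are rational.

We treat each bundle of parallel edges as a single edge and use the parameter $t=1-(1-p)^\ell$. Weak, medium and strong edges are open with probability $1-(1-t)^J$, where $J=1/\ell$, $1$ and $\ell$ respectively. We only consider $t\in[1/2,3/4]$. Thus a weak edge is open, and a strong edge is closed, with probability at most $2/\ell$.

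\medskip
\textbf{Separation.} Hubs and links are called \emph{pieces}, and have the level of their cell. A piece is \emph{$j$-heavy} if it is a hub of level greater than $j$ or a link of level at least $j$, and is \emph{$j$-light} otherwise. An edge is \emph{$j$-light} if it is weak or lies in a $j$-light piece, and is \emph{$j$-heavy} otherwise. The pattern of $j$-light pieces is the same in all cells of level $j$.

\begin{lemma}\label{lem:sep}
Let $Q$ be a cell of level $k\geq3$ and let $j\geq0$.
\begin{enumerate}[label=(\roman*)]
\item The core of $Q$ and the links of its children are at distance at least $M^{k-1}/4$ from $\X\setminus Q^\circ$.
\item $H(Q)\cup\Lambda(Q)$ is disjoint from the interior of every cell of level less than $k$.
\item Distinct non-adjacent $j$-heavy pieces are at distance at least $M^j/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is read off from the coordinates. Part (ii) holds because $y$ or $z$ is a multiple of $M^{k-1}$ at every point of $H(Q)\cup\Lambda(Q)$.

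For (iii), let the lower of the two pieces belong to a cell $Q$ of level $k$, choosing a hub in case of a tie if possible. If it is $H(Q)$, then $k>j$, the other piece is disjoint from $Q^\circ$, and (i) applies. Suppose it is $\Lambda(Q)$, so that $k\geq j$. Another link of level $k$ is either a translate of $\Lambda(Q)$ by a nonzero vector of $M^k\Z^\bd$, or has a $z$-coordinate differing by at least $M^k/4$. The latter is also true of the parent's link. Every other piece of higher level, except the parent's hub, is disjoint from the interior of the parent, and (i) applies.
\end{proof}

\subsection{Choice of parameters}\label{sec:param}

Let $f(q)=1-(1-q^2)^2$ be the crossing probability of a diamond. Its fixed point in $(0,1)$ is $q_*=(\sqrt5-1)/2$, and $\lambda:=f'(q_*)=6-2\sqrt5$. Put $f_k=f$ if $b_k=1$, and let $f_k$ be the identity otherwise.

For $\tau\in I$ let $d_f=d/(\tau-1)$, so that $\max\{2,d/2\}<d_f<d$. Fix $\alpha\in(0,1/4]$ so small that $d':=2+\alpha(d-2)$ is less than $d_f$ for all $\tau\in I$, and is less than $d/2$ if $d>4$. Put $\kappa=4\bd/\alpha$. Then fix $M$ so large that
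\begin{equation}\label{eq:M}
(5M)^{2\bd}(2/3)^g\leq M^{-\kappa}/2\qquad\text{and}\qquad N_{\rm in}>M^{d_f}\ \text{ for all }\tau\in I.
\end{equation}
The numbers $\mu^{(0)}=N_{\rm in}+(N-N_{\rm in})q_*^g$ and $\mu^{(1)}=Nq_*^g$ satisfy $\mu^{(1)}<M^{d_f}<\mu^{(0)}$. Given $\sigma<\sigma_0:=\log\lambda/(d\log M)$, we may therefore define $a,b\in(0,1)$ by
\begin{equation}\label{eq:ab}
(1-a)\log\mu^{(0)}+a\log\mu^{(1)}=d_f\log M,\qquad b\log\lambda=\sigma d_f\log M.
\end{equation}
The map $(\tau,\sigma)\mapsto(a,b)$ is a homeomorphism onto its image, so $a$ and $b$ are rational for a dense set of $(\tau,\sigma)$. The integer $\ell$ is chosen last. Finally, write
\[
r_j=M^j/100,\qquad j(k)=\lfloor\alpha k\rfloor,\qquad k_0=\lceil3/\alpha\rceil+2 .
\]

\section{Leaks and gates}\label{sec:leaks}

In this section, constants do not depend on $t,\ell,a,b$, and $\ell$ is assumed to be large. A probability attached to level $k$ is \emph{negligible} if it is at most $CM^{-3\bd k}$.

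\subsection{Definitions}

\textbf{Backbones.} A set of edges is \emph{$R$-sound} if it contains no sequence of $R$ distinct closed strong edges in which consecutive edges lie in a common unit square. This is an increasing event. For a set of $n$ edges, it fails with probability at most $n(C/\ell)^R$.

A \emph{plate} is a rectangle of strong edges, either flat or folded along a lattice line. Suppose that a plate is $R$-sound and has both sides at least $R$. By planar duality, each of its strips of width $R$ is crossed lengthwise by an open path. It therefore has a unique open cluster touching all four sides, its \emph{backbone}, and this cluster contains every open path in the plate of diameter at least $R$. If two such plates in an $R$-sound set share a full side, then their union is a plate, and so their backbones are connected.

\medskip
\textbf{Crossing a gate.} For a gate $T$ of level $k$, let $\Bx(T)$ be the set of vertices that lie in the $y$-range of $T$ and are within distance $r_{j(k)}$ of $T$.

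By Lemma~\ref{lem:sep}(iii), and because the end tiles of a link are solid, $\Bx(T)$ meets no $j(k)$-heavy piece except the link containing $T$. The non-weak edges of this link in $\Bx(T)$ all belong to $T$. Moreover, in the $x$ direction $T$ runs between the centres of two neighbouring copies of $F_k$, and its corners have $y$- and $z$-coordinates on the level-$k$ grid. Hence \emph{the boxes of all level-$k$ gates are translates of one another, including their multiplicities}.

We use two increasing events:
\begin{itemize}
\item $\cE^+(T)$: some open path in $\Bx(T)$ meets $T$ and joins the two ends of the $y$-range.
\item $\cE^-(T)$: there is such a path whose vertices in the first and last tenths of the $y$-range all belong to $T$.
\end{itemize}
Let $q_k=q_k(t)$ be the probability of $\cE^-(T)$. For $T$ of level $k+1$, let $\cN^\pm(T)$ be the event that, in some occupied row, every level-$k$ gate $T'$ satisfies $\cE^\pm(T')$. These gates have disjoint boxes, so $\P(\cN^-(T))=f_k(q_k)$. For a cell $Q$, let $\cW(Q)$ be the event that an open path in $Q$ joins $\partial Q$ to the core.

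\medskip
\textbf{Leaks.} For $j\geq3$, a \emph{$j$-leak} is an open path of $j$-light edges that either
\begin{enumerate}[label=(\Alph*)]
\item lies in a level-$j$ cell and joins its boundary to its core, or
\item has diameter $\lceil r_j\rceil$ and meets the core of no level-$j$ cell.
\end{enumerate}
A $j$-leak has diameter at most $M^j$. Let $u_j$ be the supremum over level-$j$ cells of the probability that some $j$-leak meets the cell.

\subsection{Percolation in the absence of leaks}

Deleting the $j$-heavy edges of a path splits it into \emph{stretches}, some of which may be single vertices.

\begin{lemma}\label{lem:track}
Let $j\geq3$ and let $\gamma$ be an open path containing no $j$-leak.
\begin{enumerate}[label=(\roman*)]
\item Each stretch has diameter less than $r_j$ or lies in the interior of a level-$j$ cell.
\item Let $k>j$. Suppose that $\gamma$ uses no edge of a level-$k$ hub, and visits a $k$-heavy piece or the boundary of a level-$k$ cell. Then all stretches have diameter less than $r_j$, and all $j$-heavy edges of $\gamma$ lie in $k$-heavy pieces.
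\item Suppose that $\gamma$ lies in $\Bx(T)$ and meets $T$, where $T$ is a gate of level $k$ and $j\leq j(k)$. Then all stretches have diameter less than $r_j$, and all $j$-heavy edges of $\gamma$ lie in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A stretch that meets a level-$j$ core cannot reach the boundary of that cell, and a stretch that meets no such core has diameter less than $r_j$. This proves (i).

For (ii), call a stretch \emph{marked} if it visits a $k$-heavy piece or the boundary of a level-$k$ cell. Neither of these meets the interior of a level-$j$ cell, so a marked stretch has diameter less than $r_j$. Now consider a $j$-heavy piece that is neither $k$-heavy nor a level-$k$ hub. By Lemma~\ref{lem:sep}(i) and (iii), it is at distance at least $M^j/4$ from all level-$k$ boundaries and all $k$-heavy pieces. Hence a $j$-heavy edge of $\gamma$ next to a marked stretch lies in a $k$-heavy piece, and the stretch on its other side is marked too. Induction along $\gamma$ gives (ii).

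Part (iii) follows from (ii), applied at the level of the link containing $T$.
\end{proof}

\begin{lemma}\label{lem:gate}
Let $k\geq k_0$.
\begin{enumerate}[label=(\roman*)]
\item If a gate $T$ of level $k+1$ is $M^{k-1}$-sound, then $\cN^-(T)$ implies $\cE^-(T)$.
\item If $T$ has level $k+1$ and $\Bx(T)$ contains no $j(k)$-leak, then $\cE^+(T)$ implies $\cN^+(T)$.
\item If a cell $Q$ of level $k$ contains no $j(k-2)$-leak, then $\cW(Q)$ implies $\cE^+(T)$ for every level-$(k-2)$ gate $T$ of $\Lambda(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A path realising $\cE^-(T')$ begins and ends with paths of diameter at least $M^{k-1}$ inside the pads of $T'$. It therefore joins the backbones of the two solid tiles next to $T'$. Backbones of neighbouring solid tiles are connected, and those in the extreme columns reach the ends of $T$.

(ii) Let $j=j(k)$. By Lemma~\ref{lem:track}(iii), a path realising $\cE^+(T)$ stays within distance $r_j$ of the non-empty tiles. While crossing columns $h+2$ to $h+4$, it must therefore stay within distance $r_j$ of a single occupied row. Hence it crosses the box of each gate $T'$ in that row. It meets $T'$ in doing so, because its stretches are short.

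(iii) Let $j=j(k-2)$. Take an open path from $\partial Q$ to the core whose other vertices lie in $Q^\circ$ and outside the core. It has diameter at least $M^{k-1}/4$. The only $k$-heavy piece meeting $Q^\circ$ is $\Lambda(Q)$. By Lemma~\ref{lem:track}(ii), the path has short stretches and all its $j$-heavy edges lie in $\Lambda(Q)$. So it stays within distance $r_j$ of $\Lambda(Q)$, and starts on the face where the link starts. Since the core has $y\in[M^{k-1},M^k-M^{k-1}]$, the path traverses the whole $y$-range of the link. It thus realises each $\cE^+(T)$.
\end{proof}

A path realising $\cE^+(T)$ could in principle run alongside a pad without meeting its backbone. We exclude this by a sequence of trials in unexplored territory, in the spirit of \cite{GM}.

\begin{lemma}\label{lem:stick}
Let $T$ be a gate of level $k$ with $j=j(k)\geq3$. The probability that $\cE^+(T)$ holds, $\cE^-(T)$ fails, and $\Bx(T)$ contains no $j$-leak is negligible.
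\end{lemma}

\begin{proof}
Let $T$ have $y$-range $[0,M^k]$ and put $R=M^j$. We may assume that $T$ is $R$-sound, at negligible cost. Let $S$ be the part of $\Bx(T)$ with $M^k/10<y\leq M^k/4$. Then $\Pi=S\cap T$ is part of the first pad.

A path realising $\cE^+(T)$ contains a subpath crossing the zone $M^k/10<y<9M^k/10$. By Lemma~\ref{lem:track}(iii), this subpath contains a vertex $v\in\Pi$ with $y(v)\leq M^k/9$ that is joined in $S$ to a vertex of $\Pi$ with $y\geq y(v)+M^k/10$. If the cluster of $v$ in $S$ contains an open path in $\Pi$ of diameter at least $R$, then it meets the backbone of the pad. If the same happens at the other pad, then $\cE^-(T)$ holds. By symmetry and a union bound, it suffices to fix $v$ and bound the probability that there is no $j$-leak and that its cluster in $S$ advances this far without containing such a path.

Explore the cluster of $v$ in $S$ one edge at a time, and perform trials at certain vertices of $\Pi$, starting with $v$. A trial at $w$ reveals the edges of the rectangle $\Pi\cap\{y(w)\leq y\leq y(w)+R\}$. It succeeds if $w$ is joined within this rectangle to its far side. The next trial takes place at the first vertex $w'\in\Pi$ with $y(w')>y(w)+R$ that the exploration reaches. We stop when $y(w')>y(v)+M^k/10$, so that all the rectangles lie in $\Pi$.

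When a trial begins, no edge of its rectangle has been examined. By the Peierls argument, it succeeds with conditional probability at least $1/2$. If there is no $j$-leak, then by Lemma~\ref{lem:track}(iii) successive visits of an open path to $\Pi$ are less than $R$ apart, so that $y(w')\leq y(w)+2R$. On the event in question, at least $\lfloor M^{k-j}/20\rfloor$ trials are therefore performed, and all of them fail. The resulting bound $CM^{2k}2^{-M^{k-j}/20}$ is negligible.
\end{proof}

\subsection{Leaks are rare}

The following proposition is the main estimate of the paper. It explains why outer children are always gated: a path from the boundary of a cell to its core must pay for a leak at the previous level and then pay again.

\begin{prop}\label{prop:leak}
Let $\ell$ be sufficiently large, and suppose that $q_i(t)\leq2/3$ for all $i\leq n$. Then $u_j\leq M^{-\kappa j}$ for all $3\leq j\leq n$. Moreover, if $Q$ is a cell of level $k\in[k_0,n]$ with a gated link, then
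\begin{equation}\label{eq:W}
\P(\cW(Q))\leq q_{k-2}^{\,g}+CM^{-3\bd k}.
\end{equation}
\end{prop}

\begin{proof}
If $u_{j(k)}\leq M^{-\kappa j(k)}$, then a union bound and the identity $\kappa\alpha=4\bd$ give
\begin{equation}\label{eq:negl}
\P\bigl(\text{a $j(k)$-leak meets a given set of diameter at most }M^{k+5}\bigr)\leq CM^{-3\bd k}.
\end{equation}
By Lemmas~\ref{lem:gate}(iii) and~\ref{lem:stick}, the bound on $u_{j(k-2)}$ therefore implies \eqref{eq:W} at level $k$. We prove the bound on $u_j$ by induction.

\emph{Small levels.} A $j$-leak must use a weak edge. Indeed, the $j$-light pieces lie in the interiors of level-$j$ cells, which excludes type (A). A path in these pieces that avoids the level-$j$ hubs stays in a single cell of level $j-1$. It has diameter at most $M^{j-1}<r_j$, which excludes type (B). Thus $u_j\leq C_j/\ell$, and the claim holds up to any fixed level $k_1$ once $\ell$ is large.

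\emph{The inductive step.} Let $k\geq k_1$ and let $\gamma$ be a $(k+1)$-leak. We claim that $\gamma$ contains either two edge-disjoint $k$-leaks, or a $k$-leak and an edge-disjoint path realising $\cW(Q')$ for some outer cell $Q'$ of level $k$.

Suppose that $\gamma$ has type (A), and runs from $\partial Q$ to the core of $Q$. Follow it until it first meets the core of $Q$, the core of a child, or the link of a child. This initial segment is $k$-light. There are two possibilities.
\begin{itemize}
\item It ends in the core of a child $Q'$. Then it has met $\partial Q'$ earlier, so $Q'$ is outer and the segment contains a $k$-leak of type (A). The rest of $\gamma$ must leave the interior of $Q'$ to reach the core of $Q$, so it realises $\cW(Q')$.
\item It meets no level-$k$ core. By Lemma~\ref{lem:sep}(i) it has diameter at least $M^k/4$, so it contains two edge-disjoint $k$-leaks of type (B).
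\end{itemize}

Suppose instead that $\gamma$ has type (B). It avoids the hubs of level $k+1$, so its $k$-heavy edges lie in links of level $k$. Consider a subpath containing no $k$-leak. By Lemmas~\ref{lem:track}(i) and~\ref{lem:sep}(iii), all its $k$-heavy edges lie in a single link. It therefore stays within distance $r_k$ of a single level-$k$ cell, and has diameter less than $2M^k$. But $\gamma$ has diameter at least $10M^k$, so it contains two edge-disjoint subpaths of diameter at least $2M^k$. Each of these contains a $k$-leak. This proves the claim.

At most $(5M)^\bd$ cells of level $k$ lie within distance $M^{k+1}$ of a given cell of level $k+1$. Outer cells have gated links, so the BK inequality and \eqref{eq:W} give
\[
u_{k+1}\leq(5M)^{2\bd}\,u_k\bigl(u_k+(2/3)^g+CM^{-3\bd k}\bigr).
\]
By \eqref{eq:M} and the induction hypothesis, this is at most $M^{-\kappa}u_k$, provided that $k_1$ was chosen large enough. The choice of $k_1$ does not depend on $\ell$.
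\end{proof}

\begin{prop}\label{prop:rec}
Let $\varepsilon=10^{-3}$ and let $\ell$ be sufficiently large. For all $k\geq0$ and $t\in[1/2,3/4]$,
\begin{equation}\label{eq:low}
q_{k+1}\geq f_k(q_k)-\varepsilon2^{-k}.
\end{equation}
If $q_i(t)\leq2/3$ for all $i\leq k$, then also, with primes on $q$ denoting derivatives in $t$,
\begin{equation}\label{eq:rec}
|q_{k+1}-f_k(q_k)|\leq\varepsilon2^{-k}\qquad\text{and}\qquad|q'_{k+1}-f_k'(q_k)q_k'|\leq\varepsilon2^{-k}.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be a gate of level $k+1$. For $k\geq k_0$, the event $\cN^-(T)\setminus\cE^-(T)$ has negligible probability by Lemma~\ref{lem:gate}(i). Under the hypothesis of \eqref{eq:rec}, so does $\cE^-(T)\setminus\cN^-(T)$, by Lemmas~\ref{lem:gate}(ii) and~\ref{lem:stick} and by \eqref{eq:negl}.

For every $k$, the events $\cE^-(T)$ and $\cN^-(T)$ coincide when all strong edges of $\Bx(T)$ are open and all weak ones are closed. So both differences have probability at most $C_k/\ell$. Given any $\delta>0$, we can combine these bounds and choose $\ell$ so that both probabilities are at most $\delta M^{-2\bd k}$ for all $k$, the second under the stated hypothesis. This gives \eqref{eq:low} and the first part of \eqref{eq:rec}.

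For the derivative, let $\omega_e$ be the state of the edge $e$ and let $p_e(t)$ be its mean. Then
\[
q'_{k+1}-f_k'(q_k)q_k'=\E\Bigl[\bigl(\mathbf 1_{\cE^-(T)}-\mathbf 1_{\cN^-(T)}\bigr)\sum_{e\subset\Bx(T)}\frac{p_e'\,(\omega_e-p_e)}{p_e(1-p_e)}\Bigr].
\]
The terms of the sum are independent and centred. Their variances are $J^2(1-t)^{J-2}/(1-(1-t)^J)$, which is bounded uniformly in $J>0$ and $t\in[1/2,3/4]$. There are at most $CM^{\bd k}$ terms. By Cauchy--Schwarz, the expectation is at most $C(\delta M^{-\bd k})^{1/2}$ in absolute value, and we take $\delta$ small.
\end{proof}

\section{Results for percolation}\label{sec:results}

We now fix a large $\ell$. Constants may depend on all the parameters of the graph, but not on $t$ or on the level.

\subsection{The critical point}

Let $U=[q_*-0.01,q_*+0.01]$. On $U$ we have $f'\geq3/2$ and $f+\varepsilon<2/3$. Define
\[
n=n(t)=\inf\{k:q_k(t)\notin U\}.
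\]
The length $M^n$ plays the role of the correlation length.

\begin{prop}\label{prop:pc}
There exist $t_c\in(1/2,3/4)$ and $\zeta\in(0,1)$ such that $n(t_c)=\infty$ and the following hold for $t$ near $t_c$.
\begin{enumerate}[label=(\roman*)]
\item $\sum_{k<n}|q_k-q_*|\leq C$, and $q_k\leq2/3$ for all finite $k\leq n$.
\item If $t\neq t_c$, then $\lambda^{bn}\asymp|t-t_c|^{-1}$.
\item For $k\geq n$, we have $q_k\leq\min\{2/3,C\zeta^{k-n}\}$ if $t<t_c$, and $1-q_k\leq\min\{1/2,C\zeta^{k-n}\}$ if $t>t_c$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $q_0=t+(1-t)p$, so $q_0(1/2)$ lies below $U$, $q_0(3/4)$ lies above $U$, and $q_0'\in[0.9,1.1]$. Each $q_k$ is smooth and nondecreasing in $t$.

Recall that $f(q)\leq q$ on $[0,q_*]$ and $f(q)\geq q$ on $[q_*,1]$. If the sequence $(q_k)$ first leaves $U$ downwards, then it stays below $q_*-0.005$ from then on, by induction using \eqref{eq:rec}. If it first leaves upwards, then it stays above $q_*+0.005$, by \eqref{eq:low}. The set of $t$ for which some $q_k$ is below $U$, and the set for which some $q_k$ is above $U$, are therefore disjoint. They are also open and nonempty. By connectedness some $t_c$ belongs to neither, and then $n(t_c)=\infty$.

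Put $v_k=|q_k-q_*|-2\varepsilon2^{-k}$. By \eqref{eq:rec}, we have $v_{k+1}\geq(3/2)^{b_k}v_k$ for $k<n$. Since $v_k\leq1$, it follows that
\[
|q_k-q_*|\leq C(3/2)^{-b(n-k)}+2\varepsilon2^{-k}\qquad\text{for }k<n,
\]
where the first term is absent if $n=\infty$. This proves (i), and shows that $|q_k(t_c)-q_*|\leq2\varepsilon$ for all $k$.

For finite $k\leq n$, let $D_k=\prod_{i<k}f_i'(q_i)\geq1$. Part (i) gives $D_k\asymp\lambda^{bk}$, and \eqref{eq:rec} gives $|q_k'/D_k-q_0'|\leq2\varepsilon$. Hence $q_k'\asymp\lambda^{bk}$. By monotonicity, $n(\cdot)\geq n(t)$ on the interval between $t_c$ and $t$. Integrating over this interval yields
\[
|q_k(t)-q_k(t_c)|\asymp|t-t_c|\lambda^{bk}\qquad\text{for finite }k\leq n(t).
\]
So $n(t)<\infty$ when $t\neq t_c$. At $k=n(t)$ the left side lies in $[0.005,1]$, which gives (ii).

By monotonicity, the exit from $U$ is downwards if $t<t_c$ and upwards if $t>t_c$. There is $\zeta_0<1$ such that $f(q)\leq\zeta_0q$ on $[0,q_*-0.005]$ and $1-f(q)\leq\zeta_0(1-q)$ on $[q_*+0.005,1]$. Iterating \eqref{eq:rec} in the first case and \eqref{eq:low} in the second gives (iii).
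\end{proof}

From now on $t$ is close to $t_c$, and $p_c$ denotes the value of $p$ corresponding to $t_c$. We will see that it is the critical probability. Since $|t-t_c|\asymp|p-p_c|$, Proposition~\ref{prop:pc}(ii) and \eqref{eq:ab} give
\begin{equation}\label{eq:sstar}
M^{d_fn}\asymp|p-p_c|^{-1/\sigma}=s_*.
\end{equation}

For a cell $Q$ of level $k\geq3$, put $\pi(Q)=q_{k-2}^{\,g}$ if its link is gated and $\pi(Q)=1$ otherwise. Let $\mu_k$ be the sum of $\pi(Q)$ over the children $Q$ of a level-$(k+1)$ cell. If $q_{k-2}$ were equal to $q_*$, then $\mu_k$ would equal $\mu^{(a_k)}$. So Proposition~\ref{prop:pc}(i) and \eqref{eq:ab} give
\begin{equation}\label{eq:prod}
\prod_{i\leq l<k}\mu_l\asymp M^{d_f(k-i)}\qquad\text{for }3\leq i\leq k\leq n.
\end{equation}

\subsection{Lower bounds}

Call a cell $Q$ of level $k\geq3$ \emph{sound} if the union of $\Lambda(Q)$ and its two adjacent hubs is $M^{k-3}$-sound. For $\ell$ large, this has probability at least $1-2^{-k}$. If $Q$ is sound, then the backbones of the squares of $H(Q)$ all lie in one open cluster $\cC(Q)$, of diameter at least $M^{k-3}$. Otherwise put $\cC(Q)=\varnothing$.

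Suppose that $Q$ and its parent $P$ are both sound, and that $\cE^-(T)$ holds for every level-$(k-2)$ gate $T$ of $\Lambda(Q)$. The argument of Lemma~\ref{lem:gate}(i) then shows that $\cC(Q)=\cC(P)$.

Thus $o\in\cC(Q_k)$ if every edge of $Q_3$ is open, the cells $Q_3,\ldots,Q_k$ are sound, and $\cE^-$ holds for the top-level gates of $\Lambda(Q_3),\ldots,\Lambda(Q_{k-1})$. These events are increasing. By the Harris inequality, given the digits, they all hold with probability at least $c\prod_{3\leq i<k}\pi(Q_i)$. The factor $\pi(Q_i)$ depends only on the $i$th digit, and has mean $\mu_i/N$. Averaging over the digits and using \eqref{eq:prod} gives
\begin{equation}\label{eq:arm}
\P(o\in\cC(Q_k))\geq cM^{(d_f-d)k}\qquad\text{for }3\leq k\leq n.
\end{equation}

Let $\Gamma=|\cC(Q_k)\cap Q_k^\flat|$. The root is uniform in $Q_k^\flat$, so $\E\Gamma\geq cM^{d_fk}$ and
\[
\P(|K_o|\geq s)\geq N^{-k}\,\E[\Gamma;\Gamma\geq s]\geq N^{-k}(cM^{d_fk}-s).
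\]
Take the least $k\geq3$ with $cM^{d_fk}\geq2s$. Since $1-d/d_f=2-\tau$, we obtain
\begin{equation}\label{eq:lowtail}
\P(|K_o|\geq s)\geq c's^{2-\tau}\qquad\text{for }1\leq s\leq c's_*.
\end{equation}

If $t>t_c$, then $\prod_{i\geq n}\pi(Q_i)\geq c$ for every choice of digits, by Proposition~\ref{prop:pc}(iii). Letting $k\to\infty$ in the Harris bound shows that $K_o$ is infinite with positive probability for every choice of digits, and that
\begin{equation}\label{eq:theta}
\P(|K_o|=\infty)\geq cM^{(d_f-d)n}\asymp s_*^{2-\tau}.
\end{equation}

\subsection{Upper bounds}

Call a level $k$ \emph{admissible} if $t\leq t_c$, or if $t>t_c$ and $k\leq n$. By Proposition~\ref{prop:pc}, the estimates \eqref{eq:W} and \eqref{eq:negl} hold at admissible levels $k\geq k_0$. Define
\[
\Phi_k=M^{d_f\min\{k,n\}+d'\max\{k-n,0\}}.
\]
For a cell $Q$ of level $k$, let $\mathcal V(Q)$ be the number of vertices of $Q$ whose cluster has diameter at least $2M^k$.

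\begin{prop}\label{prop:mom}
At every admissible level, $\E[\mathcal V(Q)^2]\leq C\Phi_k^2$.
\end{prop}

\begin{proof}
We may assume that $k\geq k_0$. Put $j=j(k-2)$, and make the following definitions for a cell $Q$ of level $k$.
\begin{itemize}
\item $Y(Q)$ is the number of vertices joined to $H(Q)$ by an open path in $Q^\circ$.
\item $\cK(Q)\supseteq\partial Q$ is the set of vertices joined to $\partial Q$ by an open path in $Q\setminus H(Q)$.
\item $Y'(Q)$ is the number of vertices joined to $H(Q)$ by an open path in $Q\setminus\cK(Q)$.
\item $\iota(Q)$ is the indicator that an open edge joins $\cK(Q)$ to $H(Q)$.
\item $\mathcal J(Q)$ is the set of vertices of $Q$ within distance $2r_j$ of a $k$-heavy piece.
\end{itemize}

By Lemma~\ref{lem:sep}(iii), only boundedly many $k$-heavy pieces come within distance $M^k$ of $Q$. Each is a union of boundedly many two-dimensional rectangles. So $\mathcal J(Q)$ is covered by $CM^{2(k-j)}$ cells of level $j$, and
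\[
|\mathcal J(Q)|\leq CM^{2k+(d-2)j}\leq CM^{d'k}.
\]

Suppose that no $j$-leak comes within distance $M^k$ of $Q$. We claim that if $v\in\cK(Q)\setminus\mathcal J(Q)$, then the cluster of $v$ has diameter less than $2r_j$ and meets no $k$-heavy piece. Indeed, take an open path in $Q\setminus H(Q)$ from $v$ to some $w\in\partial Q$. By Lemma~\ref{lem:track}(ii), it has no $j$-heavy edge and has diameter less than $r_j$. So $w$ is at distance more than $r_j$ from all $k$-heavy pieces. The same lemma now shows that no open path from $w$ reaches distance $r_j$, since such a path could be stopped well before it met a level-$k$ hub. This proves the claim.

Now let $v\in Q\setminus\cK(Q)$ be joined to $\partial Q$. An open path from $v$ to $\partial Q$ must reach $H(Q)$ before it meets $\cK(Q)$. So $v$ is counted by $Y'(Q)$, and $\iota(Q)=1$. The hub of the parent $P$ of $Q$ is $k$-heavy and is disjoint from $Q^\circ$. Consequently, outside an event of negligible probability,
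\begin{equation}\label{eq:Y}
\mathcal V(Q)\leq Y(Q)+CM^{d'k}\qquad\text{and}\qquad Y(P)\leq\sum_{Q\text{ child of }P}\iota(Q)Y'(Q)+CM^{d'k}.
\end{equation}
The exceptional event contributes $O(1)$ to first and second moments, since $|P|^2\leq CM^{2\bd k}$.

The summands in \eqref{eq:Y} are independent, since each depends only on edges with an endpoint in its own $Q^\circ$. Conditioning on $\cK(Q)$ and on the edges touching it determines $\iota(Q)$ and leaves the other edges independent. Under this conditioning, $Y'(Q)$ is stochastically dominated by the unconditioned law of $Y(Q)$. Also $\iota(Q)=1$ implies $\cW(Q)$, so by \eqref{eq:W},
\[
\sum_{Q\text{ child of }P}\P(\iota(Q)=1)\leq\hat\mu_k:=\mu_k+CM^{-3\bd k}.
\]
Let $Y_k$ and $Z_k$ be the suprema of $\E Y(Q)$ and $\E[Y(Q)^2]$ over cells of level $k$. We obtain
\begin{equation}\label{eq:momrec}
Y_{k+1}\leq\hat\mu_kY_k+CM^{d'k},\qquad Z_{k+1}\leq2\hat\mu_kZ_k+2\hat\mu_k^2Y_k^2+CM^{2d'k}.
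\end{equation}

Up to level $n$, the $\mu_l$ are bounded below, so \eqref{eq:prod} holds for $\hat\mu$ as well. Since $d'<d_f$ and $2<M^{d_f}$, iterating \eqref{eq:momrec} gives $Y_k\leq CM^{d_fk}$ and then $Z_k\leq CM^{2d_fk}$ for $k\leq n$.

Finally, suppose that $t<t_c$ and $k>n$. The $\hat\mu_l$ are bounded. At the levels $l\geq n$ with $a_l=1$, which occur with bounded gaps, Proposition~\ref{prop:pc}(iii) gives $\hat\mu_l\leq C\zeta^{l-n}+CM^{-3\bd l}$. Hence $\prod_{i\leq l<k}2\hat\mu_l\leq C$ whenever $n\leq i\leq k$. Iterating \eqref{eq:momrec} from level $n$ gives $Y_k\leq C\Phi_k$ and then $Z_k\leq C\Phi_k^2$. The first inequality of \eqref{eq:Y} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be admissible. Averaging over the position of the root in $Q_k^\flat$ gives
\begin{equation}\label{eq:diam}
\P(\diam K_o\geq2M^k)\leq CN^{-k}\Phi_k.
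\end{equation}
If $2M^k\leq\diam K_o<2M^{k+1}$, then every vertex of $K_o$ is counted by $\mathcal V(Q)$ for one of boundedly many level-$k$ cells $Q$ near $Q_k$. Averaging over the root again, and using Cauchy--Schwarz, gives
\begin{equation}\label{eq:chi}
\E\bigl[|K_o|;\,2M^k\leq\diam K_o<2M^{k+1}\bigr]\leq CN^{-k}\Phi_k^2.
\end{equation}
Clusters of diameter less than $2$ have bounded size. So Markov's inequality yields
\begin{equation}\label{eq:tail}
\P(|K_o|\geq s)\leq CN^{-k}\Phi_k+\frac Cs\sum_{i\leq k}N^{-i}\Phi_i^2.
\end{equation}

For $t\leq t_c$, the right side of \eqref{eq:diam} tends to zero, so $K_o$ is almost surely finite. We saw that $G$ percolates for $t>t_c$. Hence $p_c$ is the critical probability of $G$ almost surely.

If $s\leq s_*$, choose $k\leq n$ with $M^{d_fk}\asymp s$, using \eqref{eq:sstar}. Since $2d_f>d$, the sum in \eqref{eq:tail} is comparable to its last term, and $\P(|K_o|\geq s)\leq Cs^{2-\tau}$. Together with \eqref{eq:lowtail}, this proves the first estimates in (a) and (c). Together with \eqref{eq:theta} and monotonicity in $s$, it also proves (b). The radius estimate in (a) follows from \eqref{eq:arm} and \eqref{eq:diam}, because $d-d_f=d(\tau-2)/(\tau-1)$.

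Suppose that $t<t_c$ and $s>s_*$, and choose $k\geq n$ with $M^{d_fk}\asymp s$. Fix $0<c<\min\{d_f-d',2d_f-d\}$. For all $i$ we have
\[
N^{-i}\Phi_i\leq M^{(d_f-d)i-c(i-n)}\qquad\text{and}\qquad N^{-i}\Phi_i^2\leq M^{(2d_f-d)i-c(i-n)}.
\]
Thus \eqref{eq:tail} gives
\[
\P(|K_o|\geq s)\leq Cs^{2-\tau}M^{-c(k-n)}\asymp s^{2-\tau}(s/s_*)^{-c/d_f},
\]
which is the second estimate in (c).

If $d>4$, then $2d'<d<2d_f$. Summing \eqref{eq:chi} over all $k$ gives $\E|K_o|\leq CM^{(2d_f-d)n}\asymp s_*^{3-\tau}$ for $t<t_c$. The matching lower bound follows from \eqref{eq:lowtail}. The density of the self-similar examples was shown in \S\ref{sec:param}, and Corollary~\ref{cor} follows from it.
\end{proof}

\section{Discussion and Open Questions}\label{sec:open}

\textbf{Summary.} On $\Z^d$ with $d\geq3$, and on a class of fractal products, bounded self-similar changes of edge multiplicity move $\tau$ and $\sigma$ independently through a dense subset of an open set. General recursive changes realise every point of that set. Any universality principle for fractals must therefore restrict the microscopic structure of the approximating graphs, in addition to specifying the fractal. Similarly, transitivity cannot be replaced by self-similarity in the conjecture of \cite{HH}, even when the geometry is Euclidean. The usual relations between exponents survive in our examples: the exponents $\beta$, $\gamma$ (for $d>4$) and $\rho$ take the values predicted from $\tau$ and $\sigma$ by scaling and hyperscaling.

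\medskip
\noindent\textbf{Open Questions.}
\begin{enumerate}
\item Can the same range of exponents be realised by self-similar graphs on which the cluster size has an exponential tail for every $p<p_c$?
\item Our $\sigma_0$ is small because $M$ is large. What is the full set of attainable pairs $(\tau,\sigma)$ in each dimension?
\item We used two Euclidean factors to keep wires of different levels apart. Does the theorem hold for the product of a fractal tree with a single line, such as the fractals $H_1$ and $H_2$ of \cite{HH}?
\item Is there an analogous construction for lattice trees?
\end{enumerate}

\end{document}
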